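\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,esint,enumitem}
\usepackage[left=3.25cm,right=3.25cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\lebe}{\mathrm{L}}
\newcommand{\sobo}{\mathrm{W}}
\newcommand{\hold}{\mathrm{C}}
\newcommand{\bv}{\mathrm{BV}}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\Frel}{\overline{\mathscr{F}}{}^{*}_{u_0}}
\newcommand{\br}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Sobolev regularity on BV: a short proof]{A short proof of Sobolev regularity for\\ non-uniformly elliptic problems on BV}
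\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Beck, Gmeineder and Sch\"affner that all relaxed minimizers of $(\mu,q)$-elliptic functionals on $\bv$ lie in $\sobo^{1,1}$ and have higher integrable gradients. The full exponent range and all local estimates are retained. A quadratic penalty replaces Ekeland's principle, and a single cut-off function gives the a priori estimate in all dimensions without iteration.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A convex variational integral that is coercive only in $\sobo^{1,1}$ has to be minimized in $\bv$. The first regularity question is then whether the derivative of a minimizer can have a singular part. Beck, Gmeineder and Sch\"affner \cite{BGS} excluded this for a class of integrands that are bounded linearly from below and by a power from above, and they proved quantitative higher integrability of the gradient. In this paper we derive their main theorem from the direct method, difference quotients and the classical embedding theorems.

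\subsection{Setting and relaxation}
Let $n\geq2$, $N\geq 1$, and let $\Omega\subset\R^n$ be a bounded open set with Lipschitz boundary. Write $\br{z}\coloneqq(1+|z|^2)^{1/2}$. We fix exponents $1\leq\mu,q<\infty$ and an integrand $F\in\hold^2(\R^{N\times n})$ such that
\begin{gather}
\gamma|z|\leq F(z)\leq\Gamma(1+|z|^q),\label{eq:growth}\\
\lambda\br{z}^{-\mu}|\xi|^2\leq\nabla^2F(z)[\xi,\xi]\leq\Lambda\br{z}^{q-2}|\xi|^2\label{eq:ell}
\end{gather}
for all $z,\xi\in\R^{N\times n}$, with positive constants $\gamma,\Gamma,\lambda,\Lambda$. Given $u_0\in\sobo^{1,q}(\Omega;\R^N)$, put
\[
\mathfrak{D}\coloneqq u_0+\sobo^{1,q}_0(\Omega;\R^N)\qquad\text{and}\qquad\FF[v;U]\coloneqq\int_UF(\nabla v)\dif x\quad\text{for }U\subset\Omega .
\]
The Lebesgue--Serrin--Marcellini extension of $\FF$ to $u\in\bv(\Omega;\R^N)$ is
\begin{equation}\label{eq:LSM}
\Frel[u;\Omega]\coloneqq\inf\Big\{\liminf_{j\to\infty}\FF[v_j;\Omega]\colon\ v_j\in\mathfrak{D},\ v_j\stackrel{*}{\rightharpoonup}u\text{ in }\bv(\Omega;\R^N)\Big\}.
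\end{equation}
Here $v_j\stackrel{*}{\rightharpoonup}u$ means that $v_j\to u$ in $\lebe^1$ and that the derivatives converge weakly* as measures. A \emph{relaxed minimizer} is a minimizer of $\Frel[-;\Omega]$ over $\bv(\Omega;\R^N)$.

\subsection{The theorem, its context and the strategy of proof}
We prove the following statement, which is \cite[Theorem~1.1]{BGS}.

\begin{theorem}[Beck, Gmeineder and Sch\"affner]\label{thm:main}
Let $F$ satisfy \eqref{eq:growth} and \eqref{eq:ell}, where
\begin{gather}
q+\mu<2+\frac{2}{n-1},\label{eq:gap}\\
\mu<1+\frac2n\quad\text{if }n\geq3,\qquad\mu\leq2\quad\text{if }n=2.\label{eq:mu}
\end{gather}
Then, for each $u_0\in\sobo^{1,q}(\Omega;\R^N)$, every relaxed minimizer $u$ lies in $\sobo^{1,1}(\Omega;\R^N)$. Moreover, there are $c=c(n,\mu,q,\Lambda/\lambda)\geq1$ and $\mathtt{d}=\mathtt{d}(n,\mu,q)\geq1$ such that the following holds for all balls $\ball=\ball_R(x_0)\Subset\Omega$, with $\ball'=\ball_{R/2}(x_0)$ and
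\[
\mathcal{E}\coloneqq1+\Big(\fint_{\ball}|\nabla u|\dif x\Big)^{\mathtt{d}}.
\]
\begin{enumerate}
\item\label{it:a} If $n\geq3$, then
\[
\Big(\fint_{\ball'}|\nabla u|^{\frac{(2-\mu)n}{n-2}}\dif x\Big)^{\frac{n-2}{(2-\mu)n}}\leq c\,\mathcal{E}.
\]
\item\label{it:b} If $n=2$ and $\mu<2$, then, with the averaged Luxemburg norm \eqref{eq:lux},
\[
\big\|\,|\nabla u|^{2-\mu}\big\|_{\exp\lebe^1(\ball')}^{\frac1{2-\mu}}\leq c\,\mathcal{E}.
\]
\item\label{it:c} If $n=2$ and $\mu=2$, then
\[
\Big(\fint_{\ball'}|\nabla u|^t\dif x\Big)^{\frac1t}\leq\exp(c\,t\,\mathcal{E})\qquad\text{for all }1\leq t<\infty.
\]
\end{enumerate}
\end{theorem}

The proof gives $\mathtt{d}=\kappa/(2-\mu)$ in \ref{it:a} and \ref{it:b}, and $\mathtt{d}=\kappa$ in \ref{it:c}, where
\begin{equation}\label{eq:kappa}
\kappa\coloneqq1+\frac{2(q-1)}{2-(n-1)(q+\mu-2)}\geq 1.
\end{equation}

For $q=1$, Bildhauer \cite{Bil} obtained one Sobolev regular minimizer by vanishing viscosity. Relaxed minimizers need not be unique, and Beck and Schmidt \cite{BS} reached all of them by applying Ekeland's principle in $\sobo^{-1,1}$. Very recently, and again for $q=1$, Fu{\ss}angel, Gmeineder and Nguyen \cite{FGN} proved qualitative $\sobo^{1,1}$-regularity for all $\mu\leq3$ by combining Ekeland sequences with slicing. This range is sharp by \cite{Gme}. For Theorem~\ref{thm:main} itself we know of no proof other than the one in \cite{BGS}.

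We keep the usual plan: approximate, prove a Caccioppoli inequality, absorb its right-hand side, and pass to the limit. The simplifications are the following.

\smallskip
(a) \textbf{A penalty in place of Ekeland's principle.} The approximation in \cite[Section~5.1]{BGS} combines two stabilizations, a carefully tuned smoothing of $u_0$ and Ekeland's principle. We solve one convex problem on an interior ball, adding to the energy a viscosity term and the squared distance to the given minimizer in a very weak norm. The solutions satisfy an Euler--Lagrange \emph{equation} whose right-hand side tends to zero in $\hold^1$. Nothing about $\Frel$ is used beyond its definition.

Penalizing the distance to a given solution is a known device in other fields; compare Barbu's adapted penalization \cite{Bar} and the selection principle of Cicalese and Leonardi \cite{CL}. That the perturbation should be weak enough to survive differentiation is an insight of \cite{BS}. Viscosity approximation on a ball with mollified data is standard, see \cite{ELM}.

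\smallskip
(b) \textbf{One inequality on spheres.} The number $n-1$ in \eqref{eq:gap} comes from Sobolev's inequality on spheres, an idea of Bella and Sch\"affner \cite{BelSch}; see also \cite{Sch}. In \cite{BGS} the embeddings of $\sobo^{1,2}(\mathbb{S}^{n-1})$ are used. These differ for $n=2$, $n=3$ and $n\geq4$, and the case $n=\mu=2$ needs its own exponential inequality. We apply the embedding of $\sobo^{1,1}(\mathbb{S}^{n-1})$ to a power of $\br{\nabla u}$, as in the classical proof of the Gagliardo--Nirenberg inequalities \cite{Nir}. One computation then covers all cases.

\smallskip
(c) \textbf{One cut-off and no iteration.} As in \cite[Lemma~3.1]{BGS}, which follows \cite{CS}, our cut-off varies only on a set of good radii. However, we select the radii by the $\lebe^1$-norm of the gradient alone, and we use the familiar trick of raising the cut-off to a power. The second derivatives then carry the same weight on both sides of the Caccioppoli inequality, and Young's inequality absorbs them in one step.

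\smallskip
The last step uses the Sobolev and Trudinger embeddings and pointwise convergence of the gradients, as does \cite{BGS}. By establishing this convergence first, we can pass to the limit with Fatou's lemma. Reshetnyak's theorem and the convexification of Orlicz functions are therefore not needed. We do not discuss the further results of \cite{BGS}, such as $\hold^{1,\alpha}$-regularity in the plane.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} states the embeddings we use. Section~\ref{sec:cut} constructs the cut-off function, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
All norms of vectors and tensors are Euclidean. We write $\ball_r\coloneqq\ball_r(0)$, and $\ball'$ is the ball concentric with $\ball$ of half the radius. Integrals over spheres are taken with respect to $\mathscr{H}^{n-1}$. Constants denoted by $c$ depend at most on $n,\mu,q$ and $\Lambda/\lambda$. We set
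\begin{equation}\label{eq:lux}
\|g\|_{\exp\lebe^1(\ball)}\coloneqq\inf\Big\{K>0\colon\ \fint_{\ball}\big(e^{|g|/K}-1\big)\dif x\leq1\Big\}.
\end{equation}

\subsection{Classical embeddings}
If $g\in\sobo^{1,1}(\ball_1)$, then $g\in\sobo^{1,1}(\partial\ball_r)$ for a.e.\ $r\in(\frac12,1)$. For these $r$, Sobolev's inequality on the sphere gives
\begin{equation}\label{eq:sobsphere}
\|g\|_{\lebe^{\frac{n-1}{n-2}}(\partial\ball_r)}\leq c(n)\int_{\partial\ball_r}\big(|\nabla g|+|g|\big),
\end{equation}
where the exponent on the left is $\infty$ if $n=2$.

Next, let $\ball$ be a ball of radius $r$, let $K>0$, and let $g\in\sobo^{1,2}(\ball)$ satisfy $\fint_{\ball}(g^2+r^2|\nabla g|^2)\dif x\leq K$. The inequalities of Sobolev and Trudinger \cite{Tru} state that
\begin{equation}\label{eq:sobtru}
\begin{aligned}
\Big(\fint_{\ball}|g|^{\frac{2n}{n-2}}\dif x\Big)^{\frac{n-2}{n}}&\leq c(n)K&&\text{if }n\geq3,\\
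\fint_{\ball}\exp\Big(\frac{g^2}{c(n)K}\Big)\dif x&\leq2&&\text{if }n=2.
\end{aligned}
\end{equation}

\section{A good cut-off}\label{sec:cut}

We put
\[
Q\coloneqq2-\mu+\frac{2}{n-1}\qquad\text{and}\qquad\theta\coloneqq\frac{q-1}{Q-1}.
\]
Condition \eqref{eq:gap} says precisely that $q<Q$. Hence $0\leq\theta<1$, and
\begin{equation}\label{eq:exponents}
q=(1-\theta)+\theta Q,\qquad\kappa(1-\theta)=(1-\theta)+\frac{2\theta}{n-1}.
\end{equation}

\begin{lem}[Interpolation on spheres]\label{lem:sphere}
Let $w\in\sobo^{1,2}(\ball_1)$ with $w\geq1$. Then, for a.e.\ $r\in(\frac12,1)$,
\[
\int_{\partial\ball_r}w^Q\leq c\,\Big(\int_{\partial\ball_r}w\Big)^{\frac2{n-1}}\int_{\partial\ball_r}\big(w^{-\mu}|\nabla w|^2+w\big).
\]
\end{lem}

\begin{proof}
Replacing $w$ by $\min\{w,k\}$, $k\in\mathbb{N}$, does not increase the right-hand side. By monotone convergence we may thus assume that $w$ is bounded. Let $s\coloneqq Q-\frac1{n-1}\in(0,2]$. Then $s-1=\frac{Q-\mu}{2}$ and $s\leq\frac{Q+1}2$, so that
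\[
|\nabla (w^s)|+w^s\leq w^{\frac Q2}\big(2w^{-\frac\mu2}|\nabla w|+w^{\frac12}\big).
\]
H\"older's inequality, \eqref{eq:sobsphere} for $g=w^s$ and the Cauchy--Schwarz inequality yield
\begin{align*}
\int_{\partial\ball_r}w^Q&\leq\Big(\int_{\partial\ball_r}w\Big)^{\frac1{n-1}}\|w^s\|_{\lebe^{\frac{n-1}{n-2}}(\partial\ball_r)}\\
&\leq c\,\Big(\int_{\partial\ball_r}w\Big)^{\frac1{n-1}}\Big(\int_{\partial\ball_r}w^Q\Big)^{\frac12}\Big(\int_{\partial\ball_r}\big(w^{-\mu}|\nabla w|^2+w\big)\Big)^{\frac12}.
\end{align*}
Divide by the middle factor and square.
\end{proof}

\begin{lem}[Cut-off]\label{lem:cut}
Let $\ball$ be a ball of radius $R$, let $w\in\sobo^{1,2}(\ball)$ with $w\geq1$, and put $M\coloneqq\fint_{\ball}w\dif x$. There is a Lipschitz function $\eta$ on $\R^n$ with $\mathbf{1}_{\ball'}\leq\eta\leq\mathbf{1}_{\ball}$, $|\nabla\eta|\leq c/R$ and
\[
R^2\fint_{\ball}|\nabla\eta|^2w^q\dif x\leq c\,M^{\kappa(1-\theta)}\Big(\fint_{\ball}\eta^2\big(R^2w^{-\mu}|\nabla w|^2+w\big)\dif x\Big)^{\theta}.
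\]
\end{lem}

\begin{proof}
By translation and scaling we may take $\ball=\ball_1$. Let
\[
I\coloneqq\Big\{r\in(\tfrac12,1)\colon\int_{\partial\ball_r}w\leq4\int_{\ball_1}w\dif x\Big\},\qquad A\coloneqq\{x\colon|x|\in I\}.
\]
Chebyshev's inequality gives $\mathscr{L}^1(I)\geq\frac14$. Define
\[
\eta(x)\coloneqq\bigg(\frac{\mathscr{L}^1\big(I\cap(|x|,\infty)\big)}{\mathscr{L}^1(I)}\bigg)^{\frac1{1-\theta}}.
\]
Then $\eta$ is Lipschitz, $\mathbf{1}_{\ball'}\leq\eta\leq\mathbf{1}_{\ball}$, and $|\nabla\eta|\leq\frac4{1-\theta}\eta^\theta\mathbf{1}_A$ a.e., where $\eta^0\coloneqq1$. By \eqref{eq:exponents} and H\"older's inequality,
\[
\int_{\ball}|\nabla\eta|^2w^q\dif x\leq c\int_Aw^{1-\theta}(\eta^2w^Q)^\theta\dif x\leq c\,M^{1-\theta}\Big(\int_A\eta^2w^Q\dif x\Big)^\theta .
\]
Since $\eta$ is constant on each sphere $\partial\ball_r$, we may multiply the inequality of Lemma~\ref{lem:sphere} by $\eta^2$ and integrate over $r\in I$. This gives
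\[
\int_A\eta^2w^Q\dif x\leq c\,M^{\frac2{n-1}}\int_{\ball}\eta^2\big(w^{-\mu}|\nabla w|^2+w\big)\dif x,
\]
and the claim follows from the second identity in \eqref{eq:exponents}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix a relaxed minimizer $u$ and an open ball $U\Subset\Omega$, and put $p\coloneqq\max\{2,q\}$.

\subsection{Penalized viscosity approximations}
For $\varepsilon>0$ let $F_\varepsilon(z)\coloneqq F(z)+\varepsilon\br{z}^p$. By \eqref{eq:ell} and $p\geq2$,
\begin{equation}\label{eq:elleps}
\big(\lambda\br{z}^{-\mu}+\varepsilon\big)|\xi|^2\leq\nabla^2F_\varepsilon(z)[\xi,\xi]\leq\big(\Lambda\br{z}^{q-2}+p^2\varepsilon\br{z}^{p-2}\big)|\xi|^2 .
\end{equation}
In particular, $|\nabla^2F_\varepsilon(z)|$ and $|\nabla F_\varepsilon(z)|$ are bounded by multiples of $\br{z}^{p-2}$ and $\br{z}^{p-1}$, respectively.

\begin{lem}[Approximation]\label{lem:approx}
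There are $\varepsilon_j>0$, $u_j\in\sobo^{1,p}(U;\R^N)$ and $f_j\in\hold^1(\overline U;\R^N)$ such that
\begin{equation}\label{eq:EL}
\int_U\nabla F_{\varepsilon_j}(\nabla u_j)\cdot\nabla\varphi\dif x=\int_Uf_j\cdot\varphi\dif x\qquad\text{for all }\varphi\in\sobo_0^{1,p}(U;\R^N),
\end{equation}
the sequence $(u_j)$ is bounded in $\sobo^{1,1}(U;\R^N)$, and
\begin{equation}\label{eq:small}
\|u_j-u\|_{\lebe^1(U)}+\varepsilon_j\int_U\br{\nabla u_j}^p\dif x+\|\nabla f_j\|_{\lebe^\infty(U)}\to0\qquad\text{as }j\to\infty.
\end{equation}
\end{lem}

\begin{proof}
Let $m\coloneqq\inf_{\mathfrak{D}}\FF[-;\Omega]<\infty$. Constant sequences are admissible in \eqref{eq:LSM}, so $\Frel[u;\Omega]\leq\Frel[v;\Omega]\leq\FF[v;\Omega]$ for all $v\in\mathfrak{D}$. Thus $\Frel[u;\Omega]\leq m$, and \eqref{eq:LSM} provides $v_j\in\mathfrak{D}$ with
\begin{equation}\label{eq:vj}
\|v_j-u\|_{\lebe^1(\Omega)}<\tfrac1j\qquad\text{and}\qquad\FF[v_j;\Omega]<m+\tfrac1j .
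\end{equation}
We may assume that $v_j$ is smooth near $\overline U$. Indeed, $\FF[-;\Omega]$ is continuous on $\sobo^{1,q}$ by \eqref{eq:growth}, so we can replace $v_j$ by $v_j+\chi(\rho*v_j-v_j)$, where $\chi\in\hold_c^\infty(\Omega)$ equals $1$ near $\overline U$ and $\rho$ is a mollifier of sufficiently small radius. Choose $\varepsilon_j>0$ with $\varepsilon_j\int_U\br{\nabla v_j}^p\dif x\leq\frac1j$.

Let $\phi_1,\phi_2,\dots$ enumerate the $\R^N$-valued monomials $x^\alpha e_i$, multiplied by positive constants so that $|\phi_k|+|\nabla\phi_k|\leq2^{-k}$ on $U$. Put
\[
\|v\|_*^2\coloneqq\sum_{k=1}^\infty\Big(\int_Uv\cdot\phi_k\dif x\Big)^2\leq\|v\|_{\lebe^1(U)}^2 .
\]
By the Weierstrass approximation theorem, $\|\cdot\|_*$ is a norm on $\lebe^1(U;\R^N)$. Let $u_j$ minimize the convex, continuous and coercive functional
\[
v\mapsto\int_UF_{\varepsilon_j}(\nabla v)\dif x+\|v-u\|_*^2\qquad\text{over }v_j+\sobo^{1,p}_0(U;\R^N).
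\]
Its Euler--Lagrange equation is \eqref{eq:EL}, where
\[
f_j\coloneqq-2\sum_{k=1}^\infty\Big(\int_U(u_j-u)\cdot\phi_k\dif x\Big)\phi_k\qquad\text{satisfies}\qquad\|\nabla f_j\|_{\lebe^\infty(U)}\leq2\|u_j-u\|_* .
\]
Extend $u_j$ by $v_j$ to $\Omega\setminus U$. Then $u_j\in\mathfrak{D}$ because $p\geq q$. Comparing $u_j$ with $v_j$ and using \eqref{eq:vj}, we obtain
\[
\FF[u_j;\Omega]+\varepsilon_j\int_U\br{\nabla u_j}^p\dif x+\|u_j-u\|_*^2\leq\FF[v_j;\Omega]+\tfrac2j\leq m+\tfrac3j .
\]
The first term is at least $m$, so the second and third terms tend to zero, and so does $\|\nabla f_j\|_{\lebe^\infty(U)}$. By \eqref{eq:growth} and Poincar\'e's inequality for $u_j-u_0$, the sequence $(u_j)$ is bounded in $\sobo^{1,1}$, hence relatively compact in $\lebe^1(U;\R^N)$. Its only possible limit point is $u$, since $\|u_j-u\|_*\to0$.
\end{proof}

From now on we write $w_j\coloneqq\br{\nabla u_j}$. The sequence $(w_j)$ is bounded in $\lebe^1(U)$.

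\subsection{The Caccioppoli inequality}
The next lemma is the standard difference quotient estimate for \eqref{eq:EL}.

\begin{lem}\label{lem:cacc}
We have $u_j\in\sobo^{2,2}_{\loc}(U;\R^N)$. Moreover, there are numbers $\delta_j\to0$ such that, for all compactly supported Lipschitz functions $\eta\colon U\to[0,1]$,
\[
\int_U\eta^2w_j^{-\mu}|\nabla^2u_j|^2\dif x\leq\frac{4\Lambda}{\lambda}\int_U|\nabla\eta|^2w_j^q\dif x+\delta_j\big(1+\|\nabla\eta\|_{\lebe^\infty(U)}^2\big).
\]
\end{lem}

\begin{proof}
Fix $j$, $\eta$ and $\ell\in\{1,\dots,n\}$. For small $h\neq0$ write $\Delta_hv\coloneqq(v(\cdot+he_\ell)-v)/h$, $y_h\coloneqq\Delta_hu_j$ and
\[
\mathcal{A}_h\coloneqq\int_0^1\nabla^2F_{\varepsilon_j}\big((1-t)\nabla u_j+t\nabla u_j(\cdot+he_\ell)\big)\dif t .
\]
Testing \eqref{eq:EL} with $\Delta_{-h}(\eta^2y_h)$ gives $\int_U\mathcal{A}_h[\nabla y_h,\nabla(\eta^2y_h)]\dif x=\int_U\eta^2\Delta_hf_j\cdot y_h\dif x$. By Young's inequality for the symmetric positive form $\mathcal{A}_h$,
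\[
\int_U\eta^2\mathcal{A}_h[\nabla y_h,\nabla y_h]\dif x\leq4\int_U\mathcal{A}_h[y_h\otimes\nabla\eta,y_h\otimes\nabla\eta]\dif x+2\int_U\eta^2\Delta_hf_j\cdot y_h\dif x .
\]
As $h\to0$, we have $y_h\to\partial_\ell u_j$ and $\nabla u_j(\cdot+he_\ell)\to\nabla u_j$ in $\lebe^p_{\loc}$, and $\Delta_hf_j\to\partial_\ell f_j$ locally uniformly. In particular, $\mathcal{A}_h\to\nabla^2F_{\varepsilon_j}(\nabla u_j)$ locally in measure. The first integrand on the right is bounded by a fixed multiple of $1+|\nabla u_j|^p+|\nabla u_j(\cdot+he_\ell)|^p+|y_h|^p$. By Vitali's theorem we may therefore pass to the limit under the integrals on the right.

Since $\mathcal{A}_h\geq\varepsilon_j$, it follows that $\eta\nabla y_h$ stays bounded in $\lebe^2$. As $\eta$ and $\ell$ are arbitrary, $u_j\in\sobo^{2,2}_{\loc}$. Hence $\nabla y_h\to\partial_\ell\nabla u_j$ in $\lebe^2_{\loc}$, and Fatou's lemma applies on the left. Summing over $\ell$ and using \eqref{eq:elleps}, we get
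\[
\lambda\int_U\eta^2w_j^{-\mu}|\nabla^2u_j|^2\dif x\leq4\int_U|\nabla\eta|^2\big(\Lambda w_j^q+p^2\varepsilon_jw_j^p\big)\dif x+2\|\nabla f_j\|_{\lebe^\infty(U)}\int_Uw_j\dif x .
\]
The claim now follows from \eqref{eq:small}.
\end{proof}

\subsection{Uniform bounds}
We insert the cut-off of Section~\ref{sec:cut} into Lemma~\ref{lem:cacc}.

\begin{prop}\label{prop:key}
Let $\ball\Subset U$ be a ball of radius $R$, and put $M_j\coloneqq\fint_{\ball}w_j\dif x$. Then
\begin{equation}\label{eq:key}
\fint_{\ball'}\big(R^2w_j^{-\mu}|\nabla^2u_j|^2+w_j\big)\dif x\leq c\,M_j^\kappa\qquad\text{for all sufficiently large }j.
\end{equation}
\end{prop}

\begin{proof}
We have $w_j\in\sobo^{1,2}(\ball)$ and $|\nabla w_j|\leq|\nabla^2u_j|$. Let $\eta_j$ be the function given by Lemma~\ref{lem:cut} for $w=w_j$, and set
\[
X_j\coloneqq\fint_{\ball}\eta_j^2\big(R^2w_j^{-\mu}|\nabla^2u_j|^2+w_j\big)\dif x<\infty .
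\]
Lemmas~\ref{lem:cacc} and~\ref{lem:cut} yield
\[
X_j\leq c\,M_j^{\kappa(1-\theta)}X_j^\theta+M_j+\delta_j\,\frac{R^2+c}{\mathscr{L}^n(\ball)} .
\]
For large $j$ the last term is at most $1$, and $1\leq M_j\leq M_j^\kappa$. Since $\theta<1$, Young's inequality gives $X_j\leq\frac12X_j+cM_j^\kappa$. This implies \eqref{eq:key}, because $\eta_j=1$ on $\ball'$.
\end{proof}

\subsection{Higher integrability, strong convergence and conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1. Higher integrability.} By \eqref{eq:mu} we have $\mu\leq2$. For $\tau\geq1$ put
\[
G(\tau)\coloneqq\tau^{1-\frac\mu2}\quad\text{if }\mu<2,\qquad G(\tau)\coloneqq\log\tau\quad\text{if }\mu=2 .
\]
In both cases $G(\tau)^2\leq\tau$ and $G'(\tau)^2\leq\tau^{-\mu}$. Let $\ball\Subset U$ be a ball. By \eqref{eq:key}, we may apply \eqref{eq:sobtru} to $G(w_j)$ on $\ball'$. For large $j$ this gives
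\begin{equation}\label{eq:high}
\begin{aligned}
\Big(\fint_{\ball'}w_j^{\frac{(2-\mu)n}{n-2}}\dif x\Big)^{\frac{n-2}n}&\leq c\,M_j^\kappa&&\text{if }n\geq3,\\
\fint_{\ball'}\exp\Big(\frac{G(w_j)^2}{c\,M_j^\kappa}\Big)\dif x&\leq2&&\text{if }n=2.
\end{aligned}
\end{equation}
The sequence $(M_j)$ is bounded, and both integrands grow superlinearly in $w_j$. For $n\geq3$ the latter is exactly the condition $\mu<1+\frac2n$. Hence $(\nabla u_j)$ is equi-integrable on compact subsets of $U$.

\smallskip
\emph{Step 2. Strong convergence.} The map $T(z)\coloneqq\br{z}^{-1/2}z$ is a homeomorphism of $\R^{N\times n}$, and its derivative at $z$ has operator norm at most $\br{z}^{-1/2}$. Since $\mu\leq2$,
\[
|T(\nabla u_j)|\leq w_j\qquad\text{and}\qquad|\nabla(T(\nabla u_j))|\leq w_j^{-\frac12}|\nabla^2u_j|\leq w_j^{-\mu}|\nabla^2u_j|^2+w_j .
\]
So $(T(\nabla u_j))$ is bounded in $\sobo^{1,1}_{\loc}(U)$ by \eqref{eq:key}. By Rellich's theorem, a subsequence converges a.e.\ in $U$. Along this subsequence $\nabla u_j$ converges a.e., and then in $\lebe^1_{\loc}(U)$ by Step~1 and Vitali's theorem. As $u_j\to u$ in $\lebe^1(U)$, we conclude that $u\in\sobo^{1,1}_{\loc}(U;\R^N)$ and
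\begin{equation}\label{eq:strong}
\nabla u_j\to\nabla u\qquad\text{a.e.\ in $U$ and in }\lebe^1_{\loc}(U;\R^{N\times n}).
\end{equation}
The ball $U\Subset\Omega$ was arbitrary and $u\in\bv(\Omega;\R^N)$. Therefore $u\in\sobo^{1,1}(\Omega;\R^N)$.

\smallskip
\emph{Step 3. The estimates.} Given $\ball\Subset\Omega$, choose the ball $U$ so that $\ball\Subset U\Subset\Omega$, and put $w\coloneqq\br{\nabla u}$. By \eqref{eq:strong},
\[
M_j\to M\coloneqq\fint_{\ball}w\dif x\leq1+\fint_{\ball}|\nabla u|\dif x .
\]
By Fatou's lemma, \eqref{eq:high} holds with $w$ and $M$ in place of $w_j$ and $M_j$. For $\mu<2$ this gives \ref{it:a} and, by \eqref{eq:lux}, also \ref{it:b}, with $\mathtt{d}=\kappa/(2-\mu)$. For $n=\mu=2$ put $K\coloneqq cM^\kappa$, with $c$ from \eqref{eq:high}. Since $t\log w\leq(\log w)^2/K+Kt^2/4$, we obtain
\[
\Big(\fint_{\ball'}w^t\dif x\Big)^{\frac1t}\leq\big(2e^{Kt^2/4}\big)^{\frac1t}\leq e^{t(1+K)}\qquad\text{for all }t\geq1 .
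\]
This is \ref{it:c} with $\mathtt{d}=\kappa$.
\end{proof}

\begin{rem}[The role of \eqref{eq:mu}]
Proposition~\ref{prop:key} does not use \eqref{eq:mu}. By slicing, as done for $q=1$ in \cite{FGN}, condition \eqref{eq:gap} alone therefore gives the qualitative statement $u\in\sobo^{1,1}(\Omega;\R^N)$.

Indeed, \eqref{eq:gap} forces $\mu<3$, so $|\nabla\log w_j|\leq w_j^{-\mu}|\nabla^2u_j|^2+w_j$. Hence $(\log w_j)$ is bounded in $\sobo^{1,1}(C)$ for each axis-parallel cube $C\Subset U$. Pass to a subsequence such that $u_j\to u$ in $\lebe^1(L)$ for almost every axis-parallel segment $L$ crossing $C$. By the theorems of Fubini and Fatou, $\liminf_j\|\log w_j\|_{\sobo^{1,1}(L)}<\infty$ for almost every such $L$. Along a subsequence depending on $L$, the maps $u_j|_L$ are then uniformly Lipschitz, so $u|_L$ has a Lipschitz representative. Finally, a $\bv$-map that is absolutely continuous on almost all axis-parallel segments belongs to $\sobo^{1,1}$, see \cite[Section~3.11]{AFP}.
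\end{rem}

\end{document}
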